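\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fflo}{\textsf{FFLO}}
\newcommand{\fkmo}{\textsf{F}$k$\textsf{MO}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\ell_{\max}}

\title{Fault-tolerant Facility Location and $k$-Median with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a constant-factor approximation for Fault-tolerant Facility Location with Outliers. In this problem each client $v$ requires $\ell_v$ distinct open facilities. We must choose $m$ clients, meet their requirements in full, and minimize the sum of opening and connection costs. Constant factors have long been known for fault-tolerance alone and for outliers alone, but to our knowledge none was known for the two together.

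Our main result is a deterministic $42$-approximation for arbitrary requirements. It applies when a client pays the total distance to its $\ell_v$ facilities, when it pays the distance to the farthest of them, and more generally under any ordered norm common to all clients.

We also study the $k$-Median version, in which a client pays the distance to its $\ell_v$th nearest open facility. For a uniform requirement $\ell$ we obtain a $21$-approximation, improving the $O(\ell)$-approximation of Inamdar and Varadarajan. For arbitrary requirements we serve $m$ clients at $O(1/\eps^2)$ times the optimal cost, opening at most $(1+\eps)k+\max_v\ell_v$ facilities.

Both non-uniform algorithms use round-or-cut. The main structural step shows that inexpensively served clients can be split into groups, each served by one set of facilities, with every facility appearing in at most three of these sets.
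\end{abstract}

\section{Introduction}\label{sec:intro}

In metric Facility Location we are given clients $C$ and facilities $F$ in a metric space, and each facility has an opening cost. We open a set $S\subseteq F$ and pay for it, and each client pays its distance to $S$. The $k$-Median problem replaces the opening costs by the constraint $|S|\le k$. Both problems assume that one facility is enough for a client, and that every client must be served.

Dropping the first assumption gives the \emph{fault-tolerant} problems, in which client $v$ asks for $\ell_v$ distinct facilities so that it has backups. There are two standard ways to charge such a client. Jain and Vazirani~\cite{JV} charge the sum of the $\ell_v$ distances, and Kumar and Raichel~\cite{KR}, following the literature on fault-tolerant $k$-Center, charge the largest one. Fault-tolerant Facility Location has a constant-factor approximation under either rule~\cite{GMM,HHLLS}.

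Dropping the second assumption gives the problems \emph{with outliers}. Here we serve only $m$ clients of our choice, so that a few remote clients cannot dictate the solution. Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN} gave a constant-factor approximation for Facility Location with Outliers, and Chen~\cite{Chen} gave one for $k$-Median with Outliers.

This paper concerns the combinations, \emph{Fault-tolerant Facility Location with Outliers} (\fflo) and \emph{Fault-tolerant $k$-Median with Outliers} (\fkmo). Inamdar and Varadarajan~\cite{IV20} began the study of such combinations, for a uniform requirement $\ell$. They obtained a constant factor for the $k$-Center objective, but only $O(\ell)$ for $k$-Median. Chakrabarty, Cote, and Sarkar~\cite{CCS} allowed $t$ distinct requirements and gave a $(4t-1)$-approximation for the min-max objective. These results leave open whether min-sum objectives admit ratios independent of the requirements.

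\paragraph*{Our Contributions}
We start with uniform \fkmo, where a short reduction to $k$-Median with Outliers removes the dependence on $\ell$. This gives a $21$-approximation (Theorem~\ref{thm:uniform}).

Our main result is a $42$-approximation for \fflo\ with arbitrary requirements (Theorem~\ref{thm:main}). It covers both charging rules and violates no constraint. The difficulty is that service is all-or-nothing: a client with $\ell_v-1$ facilities contributes nothing towards $m$. Because of this, the LP relaxation has an unbounded integrality gap even with knapsack-cover inequalities (Section~\ref{sec:gap}).

We use round-or-cut with a variable $\cov_v$ for the extent to which $v$ is served, as in Chakrabarty and Negahbani~\cite{CN}. Following work on partial set cover~\cite{IV18,CQZ}, we serve every client whose $\cov_v$ is large and then complete the solution greedily. The new ingredient is the proof that a cheap greedy step exists. An optimal solution can share an expensive facility among many groups of clients, whereas a greedy step pays for one group alone. We show that groups can borrow facilities from their neighbors so that no facility is used by more than three groups (Theorem~\ref{thm:stars}).

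Finally, for \fkmo\ with arbitrary requirements, we obtain cost $O(1/\eps^2)\cdot\opt$ with $(1+\eps)k+\lmax$ facilities, where $\lmax:=\max_v\ell_v$ (Theorem~\ref{thm:median}). As observed in~\cite{CCS}, choosing representatives by coverage conflicts with choosing them by requirement. We keep one set of representatives for each requirement level, and show that all these sets can be charged to a single budget. This last result is bicriteria: we do not obtain a constant factor with exactly $k$ facilities for non-uniform requirements.

\subsection{Related Work}
For Fault-tolerant Facility Location under the sum rule, the logarithmic ratio of~\cite{JV} was improved to a constant by Guha, Meyerson, and Munagala~\cite{GMM}, and later to $2.076$~\cite{SS} and $1.725$~\cite{BSS}. Hajiaghayi, Hu, Li, Li, and Saha~\cite{HHLLS} handled arbitrary weightings of a client's distances using knapsack-cover inequalities~\cite{CFLP}. They also gave a constant factor for Fault-tolerant $k$-Median under the sum rule. All these algorithms serve every client.

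For Facility Location with Outliers, the ratio $3$ of~\cite{CKMN} was improved to $2$~\cite{JMMSV}, and a recent preprint of Luo~\cite{Luo} obtains $1.52$. Luo also treats clients that demand a minimum service level. There a single facility of that level serves the client, whereas our clients combine several facilities that are paid for separately. For $k$-Median with Outliers, iterative rounding gives the ratios $7.081+\eps$~\cite{KLS} and $6.994+\eps$~\cite{GMZ}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(C\cup F,d)$ is a finite metric space in which points may be co-located, and $B(v,r):=\{x\in C\cup F:d(v,x)\le r\}$. For a vector $y$ and a set $X$, we write $y(X)$ for the sum of the entries of $y$ whose indices lie in $X$.

\begin{definition}
For $v\in C$, $S\subseteq F$, and $h\le |S|$, let $N_h(v,S)$ consist of the $h$ facilities of $S$ nearest to $v$, with ties broken consistently. Let $d_h(v,S)$ be the largest distance from $v$ to a member of $N_h(v,S)$.
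\end{definition}

\begin{definition}[\fflo\ and \fkmo]
Both problems come with integer requirements $1\le\ell_v\le|F|$ and an integer $1\le m\le |C|$. A solution is a pair $S\subseteq F$, $T\subseteq C$ with $|T|=m$ and $|S|\ge\ell_v$ for every $v\in T$.

In \fflo\ we are also given opening costs $f_i\ge0$ and weights $w_1\ge\dots\ge w_{|F|}\ge0$ with $w_1>0$. We minimize $f(S)+\sum_{v\in T}\cost_v(S)$, where
\[
\cost_v(S):=\sum_{h=1}^{\ell_v}w_{\ell_v-h+1}\,d_h(v,S).
\]
In \fkmo\ we are instead given $k\ge\lmax$, and we minimize $\sum_{v\in T}d_{\ell_v}(v,S)$ subject to $|S|\le k$.
\end{definition}

The weights $(1,1,\dots,1)$ give the sum rule, and $(1,0,\dots,0)$ give the largest-distance rule. Opening more facilities never increases a client's cost, and surplus clients can always be dropped from $T$. We scale the input to be integral and fix an optimal solution $(S^*,T^*)$ of value $\opt$.

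We often use the following procedure, which goes back to Hochbaum and Shmoys~\cite{HS}. To \emph{filter} an ordered set of clients with radii $\gamma_v$, take the first remaining client $u$ as a \emph{representative}, remove the set $\child(u)$ of all remaining $v$ with $d(u,v)\le\gamma_v$, and repeat. Each client's representative comes no later than the client itself. If $u$ and $v$ are representatives and $u$ comes first, then $d(u,v)>\gamma_v$.

The next two lemmas serve a prescribed set of clients. The first is the usual clustering argument for fault-tolerant location~\cite{GMM,HHLLS}, and the second is a local-ratio argument in the style of~\cite{BBFNS}. Appendix~\ref{app:proofs} proves both.

\begin{lemma}\label{lem:bundle}
Let $y\in[0,1]^F$, and suppose we are given triples $(v,h,r)$ with $h$ a positive integer and $y(B(v,r))\ge h$. In polynomial time we can find $S\subseteq F$ such that $f(S)\le\sum_i f_iy_i$ and $d_h(v,S)\le 3r$ for every triple.
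\end{lemma}

\begin{lemma}\label{lem:pack}
Let $V\subseteq C$ have radii $r_v\ge d_{\ell_v}(v,F)$. In polynomial time we can find $S\subseteq F$, $I\subseteq V$, and a partition $\{S_u\}_{u\in I}$ of $S$ such that
\begin{enumerate}
\item $d_{\ell_v}(v,S)\le3r_v$ for all $v\in V$;
\item the balls $B(u,r_u)$, $u\in I$, are pairwise disjoint;
\item $|S_u|\le\ell_u$ and $S_u\subseteq B(u,3r_u)$ for all $u\in I$.
\end{enumerate}
\end{lemma}

\paragraph{Round-or-cut.}
We encode $(S^*,T^*)$ as a vector and work with an integer guess $\beta$ of $\opt$. An inequality is \emph{valid} if this vector satisfies it whenever $\beta\ge\opt$. We will design polynomial-time procedures that, given $\beta$ and a rational point, do one of two things. They either \emph{round}, returning a solution of cost at most $\alpha\beta$, or \emph{cut}, returning a valid inequality that the point violates. The encoding length of each cut is polynomially bounded, independently of the point.

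Such a procedure yields cost at most $\alpha\cdot\opt$ in polynomial time. Indeed, if $\beta\ge\opt$, then the possible cuts define a nonempty polyhedron. Until the procedure rounds, it acts as a separation oracle for this polyhedron. The ellipsoid method~\cite{GLS} finds a point of the polyhedron after polynomially many calls, and at that point the procedure must round. So every $\beta\ge\opt$ succeeds, and binary search finds a successful $\beta\le\opt$.

\section{A 21-approximation for Uniform Requirements}\label{sec:uniform}

In this section all requirements equal $\ell$. The case $\ell=1$ of \fkmo\ is $k$-Median with Outliers, for which Gupta, Moseley, and Zhou~\cite{GMZ} give a polynomial-time $(6.994+\eps)$-approximation for every fixed $\eps>0$.

\begin{theorem}\label{thm:uniform}
An $\alpha$-approximation for $k$-Median with Outliers yields a $3\alpha$-approximation for uniform \fkmo. In particular, uniform \fkmo\ has a $21$-approximation.
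\end{theorem}

As in~\cite{KR,IV20}, we choose $\lfloor k/\ell\rfloor$ centers and open $\ell$ facilities near each. We build the distance to these facilities into the metric, so that it influences the choice of both centers and outliers.

\begin{proof}
For each client $u$, attach a new point $\hat u$ to $u$ by a pendant edge of length $d_\ell(u,F)$. Thus $d(v,\hat u)=d(v,u)+d_\ell(u,F)$ for $v\in C$. Consider $k$-Median with Outliers on the clients $C$ and the facilities $\{\hat u:u\in C\}$, with budget $\lfloor k/\ell\rfloor$ and the same $m$.

Given a solution of this instance, open $N_\ell(u,F)$ for each chosen $\hat u$. This opens at most $k$ facilities, and a client $v$ assigned to $\hat u$ has $\ell$ of them within distance $d(v,\hat u)$. So the cost does not increase.

It remains to show that the new optimum is at most $3\,\opt$. Let $r_v:=d_\ell(v,S^*)$, and filter $T^*$ in nondecreasing order of $r_v$ with radii $2r_v$. The balls $B(u,r_u)$ of the representatives are disjoint, and each contains $\ell$ facilities of $S^*$. Hence there are at most $\lfloor k/\ell\rfloor$ representatives. Choose their pendant points. Each $v\in\child(u)$ then pays at most $2r_v+r_u\le3r_v$.
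\end{proof}

\section{Fault-tolerant Facility Location with Outliers}\label{sec:fflo}

We now allow arbitrary requirements and prove our main result.

\begin{theorem}\label{thm:main}
\fflo\ has a deterministic polynomial-time $42$-approximation.
\end{theorem}

\subsection{The LP Relaxation and the Heavy Clients}\label{sec:heavy}

We use variables $\cov_v$ for $v\in C$, $y_i$ for $i\in F$, and $\delta_{v,h}$ for $v\in C$ and $h\le\ell_v$. In the encoding of $(S^*,T^*)$, the vectors $\cov$ and $y$ are the indicators of $T^*$ and $S^*$. The variable $\delta_{v,h}$ equals $d_h(v,S^*)$ if $v\in T^*$, and $0$ otherwise. The constraints are
\begin{align}
\cov(C)&\ge m,\tag{A1}\label{A1}\\
\sum_{i\in F}f_iy_i+\sum_{v\in C}\sum_{h=1}^{\ell_v}w_{\ell_v-h+1}\,\delta_{v,h}&\le\beta,\tag{A2}\label{A2}\\
y\big(\{i\in F\setminus A:d(v,i)<r\}\big)&\ge(h-|A|)\Big(\cov_v-\frac{\delta_{v,h}}{r}\Big),\tag{A3}\label{A3}\\
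0\le\cov_v,y_i\le1,\qquad\delta_{v,h}&\ge0.\tag{A4}\label{A4}
\end{align}
Constraint~\eqref{A3} is a knapsack-cover inequality~\cite{CFLP,HHLLS}. It is imposed for all $v\in C$, $h\le\ell_v$, and $A\subseteq F$ with $|A|<h$. The radius $r$ is either a positive client--facility distance or $\infty$, where $\delta_{v,h}/\infty:=0$.

Only the validity of~\eqref{A3} needs an argument. For the encoding of $(S^*,T^*)$, its right side is positive only if $v\in T^*$ and $d_h(v,S^*)<r$. In that case at least $h$ open facilities are closer to $v$ than $r$, so the left side is at least $h-|A|$.

Call a client \emph{heavy} if it belongs to $H:=\{v:\cov_v\ge1/3\}$. The relaxation is strong enough to pay for all heavy clients.

\begin{lemma}\label{lem:heavy}
Given a point satisfying \eqref{A1}, \eqref{A2}, and \eqref{A4}, we can find in polynomial time either a violated constraint~\eqref{A3} or a set $S_H\subseteq F$ with $f(S_H)+\sum_{v\in H}\cost_v(S_H)\le12\beta$.
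\end{lemma}

\begin{proof}
Let $\hat y_i:=\min\{1,12y_i\}$. For $v\in H$ and $h\le\ell_v$, let $r_{v,h}$ be the least $r\ge0$ with $\hat y(B(v,r))\ge h$, or $\infty$ if there is none.

Suppose $r:=r_{v,h}>0$. Let $F':=\{i\in F:d(v,i)<r\}$ and $A:=\{i\in F':\hat y_i=1\}$. Since $\hat y(F')<h$, we have $|A|<h$ and $y(F'\setminus A)<(h-|A|)/12$. We test~\eqref{A3} for this choice of $v,h,r,A$ and return it if it fails. If it holds, then $\cov_v-\delta_{v,h}/r<1/12$, and so $\delta_{v,h}/r>1/4$.

If no test fails, we therefore have $r_{v,h}\le4\delta_{v,h}$ for all $v\in H$ and $h\le\ell_v$. Apply Lemma~\ref{lem:bundle} to $\hat y$ and the triples $(v,h,r_{v,h})$. The resulting set satisfies $f(S_H)\le12\sum_if_iy_i$ and $d_h(v,S_H)\le12\delta_{v,h}$. Now~\eqref{A2} gives the bound.
\end{proof}

\subsection{A Gap Example}\label{sec:gap}

The relaxation does not pay for the other clients, as the following multi-level variant of an example in~\cite{CCS} shows. At a single location, place $2^g$ facilities of unit cost. For each $a=1,\dots,g$, place $2^a$ clients with requirement $2^a$ at the same location. Let $m=g$. Opening $s\ge1$ facilities serves fewer than $2s$ clients, so $\opt>g/2$.

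Now set $y_i=2^{-g}$, $\cov_v=1/\ell_v$, and $\delta=0$. Each value of $a$ contributes $1$ to $\cov(C)$. Constraint~\eqref{A3} holds because $1-|A|/2^g\ge(h-|A|)/\ell_v$. So \eqref{A1}--\eqref{A4} are feasible with $\beta=1$, and the gap exceeds $\frac12\log_2\lmax$. We will need further cuts.

\subsection{Stars and the Rounding Algorithm}\label{sec:stars}

We serve the remaining clients in groups, giving all members of a group the same set of facilities. Write $W(a):=w_1+\dots+w_a$.

\begin{definition}[Star]
A \emph{star} is a triple $(u,A,X)$ with $u\in C$, $A\subseteq F$, and $\emptyset\ne X\subseteq C$, such that $|A|=\ell_u$ and $\ell_v\le\ell_u$ for all $v\in X$. Its \emph{price} is
\[
f(A)+\sum_{v\in X}\big(\cost_u(A)+W(\ell_v)\,d(u,v)\big).
\]
\end{definition}

The price bounds the cost of opening $A$ and serving $X$ from it. To see this, take $v\in X$ and $j\le\ell_v$. Then $d_{\ell_v-j+1}(v,A)\le d(u,v)+d_{\ell_u-j+1}(u,A)$. Multiplying by $w_j$ and summing over $j$ gives $\cost_v(A)\le W(\ell_v)d(u,v)+\cost_u(A)$.

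The following theorem, proved in Section~\ref{sec:decomp}, says that little is lost by using stars.

\begin{theorem}\label{thm:stars}
Let $S\subseteq F$, $T\subseteq C$, and $p\ge0$ be such that $\cost_v(S)\le p$ for all $v\in T$. Then there are stars whose client sets partition $T$ and whose total price is at most $3f(S)+9p|T|$.
\end{theorem}

We use it through two lemmas. The first turns the absence of a cheap star into a valid inequality, and the second lets us search for cheap stars.

\begin{lemma}\label{lem:cut}
Let $U\subseteq C$ and let $s\ge1$ be an integer. Suppose no star $(u,A,X)$ has $X\subseteq U$, $|X|\le s$, and price at most $12\beta|X|/s$. Then $\cov(U)\le s-1$ is valid.
\end{lemma}

\begin{proof}
Suppose $\beta\ge\opt$ and $T^*\cap U$ contains a set $T_0$ of $s$ clients. Let $\Gamma:=\sum_{v\in T_0}\cost_v(S^*)$ and $p:=4\Gamma/(3s)$. By Markov's inequality, $T:=\{v\in T_0:\cost_v(S^*)\le p\}$ has at least $s/4$ members; if $\Gamma=0$ then $T=T_0$. Apply Theorem~\ref{thm:stars} to $S^*$ and $T$. One of the stars has price per client at most
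\[
\frac{3f(S^*)}{|T|}+9p\le\frac{12\,(f(S^*)+\Gamma)}{s}\le\frac{12\beta}{s}.
\]
Its client set lies in $T_0$, which contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:dp}
Given $U\subseteq C$ and $a\ge1$, a minimum-price star with $X\subseteq U$ and $|X|=a$ can be found in polynomial time, if such a star exists.
\end{lemma}

\begin{proof}
Try every $u\in C$. Once $u$ and $a$ are fixed, $X$ and $A$ can be chosen independently. For $X$, take the $a$ clients with the smallest $W(\ell_v)d(u,v)$ among those $v\in U$ with $\ell_v\le\ell_u$.

The set $A$ must minimize $f(A)+a\cdot\cost_u(A)$. List the facilities as $i_1,i_2,\dots$ by nondecreasing distance from $u$. Let $M[j,h]$ be the least contribution of the $h$ nearest members of $A$ when they are chosen from $i_1,\dots,i_j$. Then $M[j,0]=0$, $M[0,h]=\infty$ for $h\ge1$, and
\[
M[j,h]=\min\big\{M[j-1,h],\ M[j-1,h-1]+f_{i_j}+a\,w_{\ell_u-h+1}\,d(u,i_j)\big\}.
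\]
The two options correspond to skipping $i_j$ and making it the $h$th member. The entry $M[|F|,\ell_u]$ gives the best $A$.
\end{proof}

\begin{algorithm}[ht]
\caption{The round-or-cut procedure for \fflo}\label{alg:main}
\begin{algorithmic}[1]
\Require a guess $\beta$ and a point $(\cov,y,\delta)$
\State if one of \eqref{A1}, \eqref{A2}, \eqref{A4} is violated, \Return it
\State run Lemma~\ref{lem:heavy}; if it finds a violated constraint, \Return it
\State $S\gets S_H$;\quad $Y\gets\emptyset$;\quad $m'\gets m-|H|$;\quad $s\gets\lceil2m'/3\rceil$
\While{$|Y|<m'$}
  \State $U\gets C\setminus(H\cup Y)$
  \If{some star $(u,A,X)$ has $X\subseteq U$, $|X|\le s$, and price at most $12\beta|X|/s$}
    \State $S\gets S\cup A$;\quad $Y\gets Y\cup X$
  \Else
    \State \Return the inequality $\cov(U)\le s-1$\label{ln:cut}
  \EndIf
\EndWhile
\State \Return $S$ and any $m$ clients of $H\cup Y$
\end{algorithmic}
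\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} runs in polynomial time by Lemmas~\ref{lem:heavy} and~\ref{lem:dp}. The inequality in Line~\ref{ln:cut} is valid by Lemma~\ref{lem:cut}. It is also violated: the clients of $Y$ are not heavy and $|Y|<m'$, so
\[
\cov(U)\ge m-|H|-\frac{|Y|}{3}>\frac{2m'}{3}>s-1.
\]
Now suppose the algorithm returns a solution. If $m'\le0$, its cost is at most $12\beta$. Otherwise, the last star adds at most $s$ clients, so $|Y|<m'+s\le5s/2$. The stars therefore have total price at most $12\beta|Y|/s\le30\beta$. Together with the heavy clients, the cost is at most $42\beta$. The theorem follows by round-or-cut.
\end{proof}

\subsection{Obtaining a Decomposition into Stars}\label{sec:decomp}

Fix $S$, $T$, and $p$ as in Theorem~\ref{thm:stars}. For $v\in T$, write
\[
N_v:=N_{\ell_v}(v,S),\qquad \rho_v:=\frac{2p}{W(\ell_v)},\qquad K_v:=N_v\cap B(v,\rho_v).
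\]
We call $K_v$ the \emph{core} of $v$. A larger requirement gives a radius $\rho_v$ that is no larger. The next claim compares the distant facilities of one client with the requirement of another.

\begin{claim}\label{clm:far}
For all $u,v\in T$, fewer than $\ell_v/2$ members of $N_u$ are farther than $\rho_v$ from $u$. In particular, $|K_v|>\ell_v/2$.
\end{claim}

\begin{proof}
Suppose there are $a\ge\ell_v/2$ such members. They receive the weights $w_1,\dots,w_a$ in $\cost_u(S)$. Since $w_1>0$, we get $\cost_u(S)>W(a)\rho_v$. Since the weights are nonincreasing, $W(a)\ge W(\ell_v)/2$. Hence $\cost_u(S)>p$, a contradiction. The second statement is the case $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Filter $T$ with radii $2\rho_v$ in nonincreasing order of $\ell_v$, the order used for Fault-tolerant $k$-Supplier in~\cite{CCS}. Let $R$ be the set of representatives. Since $\rho_v$ is nondecreasing along the order,
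\begin{equation}\label{eq:sep}
d(u,u')>2\max\{\rho_u,\rho_{u'}\}\qquad\text{for distinct }u,u'\in R.
\end{equation}
Each $v\in\child(u)$ has $\ell_v\le\ell_u$ and $W(\ell_v)d(u,v)\le4p$. It therefore suffices to find sets $A_u\subseteq S$, for $u\in R$, such that
\[
|A_u|=\ell_u,\qquad\cost_u(A_u)\le5p,\qquad\text{and each facility lies in at most three of the sets.}
\]
The stars $(u,A_u,\child(u))$ then have the claimed total price. If $|R|\le1$ we take $A_u=N_u$, so assume $|R|\ge2$.

\emph{Private facilities.} For $u\in R$, let $\pi(u)$ be a nearest other representative, and let $D_u:=d(u,\pi(u))$. Define
\[
P_u:=\{i\in N_u:d(u,i)<D_u/2\}.
\]
Distinct representatives satisfy $d(u,u')\ge\max\{D_u,D_{u'}\}$, so the sets $P_u$ are pairwise disjoint. By~\eqref{eq:sep}, $\rho_u<D_u/2$, and hence $K_u\subseteq P_u$.

\emph{Lenders.} Representative $u$ will replace $N_u\setminus P_u$ by facilities from another core. It cannot always use the core of $\pi(u)$, because many representatives may have the same nearest neighbor. We instead chain such representatives together, a device also used for capacitated $k$-Median~\cite{BFRS}.

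For each $z\in R$, list $\pi^{-1}(z)$ as $u_1,u_2,\dots$ in nondecreasing order of distance to $z$. The \emph{lender} of $u_1$ is $z$, and for $j\ge2$ the lender of $u_j$ is $u_{j-1}$. Each representative lends to at most two others: the first member of its own list, and its successor in the list that contains it. Moreover, if $v$ is the lender of $u$, then
\begin{equation}\label{eq:lender}
v\ne u,\qquad D_v\le D_u,\qquad d(u,v)\le2D_u.
\end{equation}
Indeed, if $v=\pi(u)$ then $D_v\le d(u,v)=D_u$. Otherwise $\pi(v)=\pi(u)$ and $v$ precedes $u$ in their list, so $D_v\le D_u$ and $d(u,v)\le D_u+D_v$.

\emph{Borrowing.} Let $v$ be the lender of $u$. Every member of $N_u\setminus P_u$ is at distance at least $D_u/2\ge D_v/2>\rho_v$ from $u$. By Claim~\ref{clm:far},
\[
|N_u\setminus P_u|<\ell_v/2<|K_v|.
\]
Let $A_u$ consist of $P_u$ and any $|N_u\setminus P_u|$ members of $K_v$. Since $K_v\subseteq P_v$ is disjoint from $P_u$, we have $|A_u|=\ell_u$.

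By~\eqref{eq:lender}, a borrowed facility is within $2D_u+\rho_v<5D_u/2$ of $u$. It is thus at most five times as far from $u$ as the facility it replaces. So $d_h(u,A_u)\le5\,d_h(u,S)$ for all $h\le\ell_u$, which gives $\cost_u(A_u)\le5p$.

Finally, a facility that appears in any of these sets lies in exactly one $P_v$. It can appear only in $A_v$ and in the sets of the at most two representatives to which $v$ lends.
\end{proof}

\section{Fault-tolerant \texorpdfstring{$k$}{k}-Median with Outliers}\label{sec:median}

Algorithm~\ref{alg:main} pays separately for the heavy clients and for the rest. To stay close to $k$ facilities, we must let the two kinds of clients share.

\begin{theorem}\label{thm:median}
Given an instance of \fkmo\ and a rational $\eps\in(0,1/4]$, we can in deterministic polynomial time open at most $(1+4\eps)k+\lmax$ facilities and serve $m$ clients at cost at most $48\,\opt/\eps^2$.
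\end{theorem}

We first place \emph{tokens}, which stand in for facilities. A token may lie on any point of $C\cup F$, and a point may hold several. At the end, Lemma~\ref{lem:pack} converts the tokens into distinct facilities.

\subsection{The LP Relaxation and the Base Tokens}

Let $\mathcal D$ consist of $0$ and all client--facility distances. We use a variable $\cov_v(r)$ for each $v\in C$ and $r\in\mathcal D$. In the encoding of $(S^*,T^*)$, it indicates that $v\in T^*$ and $d_{\ell_v}(v,S^*)\le r$. For any other $r\ge0$, the symbol $\cov_v(r)$ denotes the variable of the largest member of $\mathcal D$ below $r$. We abbreviate $\cov_v:=\cov_v(\max\mathcal D)$. The following polynomially many linear constraints are valid:
\begin{align}
&\textstyle\sum_{v\in C}\cov_v=m,\tag{M1}\label{M1}\\
&\textstyle\sum_{v\in C}\int_0^\infty\big(\cov_v-\cov_v(r)\big)\,dr\le\beta,\tag{M2}\label{M2}\\
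&0\le\cov_v(r)\le\cov_v(r')\le1\quad\text{for }r\le r',\tag{M3}\label{M3}\\
&\cov_v(r)=0\quad\text{for }r<d_{\ell_v}(v,F).\tag{M4}\label{M4}
\end{align}
If the given point violates one of them, we cut. Assume it satisfies them all.

Let $H:=\{v:\cov_v\ge1-\eps\}$ and $\mu:=\sum_{v\notin H}\cov_v$. For $v\in H$, let $r_v$ be the least $r$ with $\cov_v(r)\ge1-2\eps$, as in the filtering of Lin and Vitter~\cite{LV}. By~\eqref{M4}, $r_v\ge d_{\ell_v}(v,F)$. The integrand of $v$ in~\eqref{M2} exceeds $\eps$ on $[0,r_v)$, so
\begin{equation}\label{eq:radii}
\sum_{v\in H}r_v\le\beta/\eps.
\end{equation}
All other clients will be served at a single scale $p$. Set $p:=\beta/(\eps^2\mu)$ if $\mu>0$, and $p:=\max\mathcal D$ otherwise. Let $H':=\{v\in H:r_v\le p\}$. By \eqref{eq:radii}, \eqref{M2}, and \eqref{M3},
\[
|H\setminus H'|\le\eps\mu\qquad\text{and}\qquad\sum_{v\notin H}\big(\cov_v-\cov_v(p)\big)\le\eps^2\mu.
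\]
(If $\beta=0$ or $\mu=0$, both left sides vanish.) Define $L:=\{v\notin H:\cov_v(p)>0\}$, and for $v\in L$ let $x_v:=\cov_v(p)/(1-\eps)<1$. We will serve $H'$ together with $m':=\max\{0,m-|H'|\}$ clients of $L$. Since $m\le|H|+\mu$, the two bounds above give
\begin{equation}\label{eq:mass}
m'\le(1+\eps)\mu=\frac{(1-\eps^2)\mu}{1-\eps}\le x(L).
\end{equation}

Apply Lemma~\ref{lem:pack} to $H'$ with the radii $r_v$, obtaining $I$ and the sets $S_u$. For each $u\in I$, place one token on each member of $S_u$ and $\ell_u-|S_u|$ tokens on $u$. These are the \emph{base tokens}, and there are $k_0:=\sum_{u\in I}\ell_u$ of them. Each $u\in I$ \emph{owns} exactly $\ell_u$ base tokens, all in $B(u,3r_u)$. Each $v\in H'$ has at least $\ell_v$ base tokens in $B(v,3r_v)$.

\subsection{A Valid Inequality for the Shared Budget}

For $v\in L$, define the \emph{residual requirement}
\[
\ell'_v:=\max\big\{0,\ \ell_v-\#\{\text{base tokens in }B(v,5p)\}\big\}.
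\]
Fix one order of $L$ by nonincreasing $x_v$; choosing representatives in order of coverage follows~\cite{CGK}. For each integer $h\ge1$, filter $\{v\in L:\ell'_v\ge h\}$ in this order with radius $4p$. Let $R_h$ be the set of representatives, and let $\rep_h(v)$ be the representative of $v$. The \emph{charge} of $v\in L$ is $c_v:=|\{h:v\in R_h\}|$.

\begin{lemma}\label{lem:budget}
The following inequality is valid:
\begin{equation}
\sum_{u\in I}\ell_u\,\cov_u(r_u)+\sum_{v\in L}c_v\,\cov_v(p)\le k.\tag{MCut}\label{MCut}
\end{equation}
\end{lemma}

\begin{proof}
Keep the sets, radii, and charges fixed, and evaluate the variables at the encoding of $(S^*,T^*)$. For each $u\in I$ with $\cov_u(r_u)=1$, delete $\ell_u$ facilities of $S^*\cap B(u,r_u)$. These balls are disjoint, so the number of deleted facilities equals the first sum. Let $S'$ be what remains of $S^*$. It suffices to bound the second sum by $|S'|$.

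Let $Z:=\{v\in L:\cov_v(p)=1\}$ and take $v\in Z$. Suppose $B(v,p)$ loses a facility on account of $u$. Then $d(u,v)\le p+r_u\le2p$, so all $\ell_u$ tokens owned by $u$ lie in $B(v,5p)$. Hence $B(v,p)$ loses no more facilities than there are base tokens in $B(v,5p)$. This shows that $|S'\cap B(v,p)|\ge\ell'_v$.

Filter $Z$ in nonincreasing order of $\ell'_v$ with radius $2p$, and let $G$ be the set of representatives. Their $p$-balls are disjoint, so $\sum_{g\in G}\ell'_g\le|S'|$. Each $v\in R_h\cap Z$ is within $2p$ of some $g\in G$ with $\ell'_g\ge\ell'_v\ge h$. No two members of $R_h$ can have the same $g$, because they are more than $4p$ apart. Therefore
\[
\sum_{v\in Z}c_v=\sum_{h\ge1}|R_h\cap Z|\le\sum_{h\ge1}|\{g\in G:\ell'_g\ge h\}|=\sum_{g\in G}\ell'_g\le|S'|.\qedhere
\]
\end{proof}

\subsection{Rounding along Prefixes}

We now show that the charges pay for $m'$ clients of $L$. A \emph{prefix} is an initial segment of $L$ in our fixed order. If a prefix contains $v$, then it contains every $\rep_h(v)$.

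Given prefixes $P\subseteq Q$, define for each $v\in Q\setminus P$
\[
a_v:=\max\big(\{0\}\cup\{\ell'_u:u\in P,\ d(u,v)\le4p\}\big),\qquad b_v:=\max\{0,\ell'_v-a_v\}.
\]
Thus $b_v$ is what $v$ still needs once $P$ has been served. Filter $Q\setminus P$ in nonincreasing order of $b_v$ with radius $8p$, and let $G(P,Q)$ be the set of representatives.

\begin{claim}\label{clm:prefix}
$\sum_{g\in G(P,Q)}b_g\le c(Q\setminus P)$.
\end{claim}

\begin{proof}
The left side counts the pairs $(g,h)$ with $g\in G(P,Q)$ and $a_g<h\le\ell'_g$. Map each such pair to $(\rep_h(g),h)$. The client $\rep_h(g)$ lies in $Q$. It does not lie in $P$, since that would imply $a_g\ge h$. The map is injective, because members of $G(P,Q)$ are more than $8p$ apart and $d(g,\rep_h(g))\le4p$. The right side counts all pairs $(v,h)$ with $v\in R_h\cap(Q\setminus P)$.
\end{proof}

\begin{lemma}\label{lem:light}
In polynomial time we can choose $Y\subseteq L$ with $|Y|=m'$ and add at most $\sum_{v\in L}c_vx_v+\lmax$ tokens to the base tokens, so that each $v\in Y$ has at least $\ell_v$ tokens in $B(v,12p)$.
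\end{lemma}

\begin{proof}
For $\theta$ uniform in $(0,1]$, the set $\{v\in L:x_v\ge\theta\}$ is a prefix. Its expected size is $x(L)$ and its expected charge is $\sum_vc_vx_v$. By~\eqref{eq:mass}, mixing in the empty prefix brings the expected size down to exactly $m'$.

Minimizing the expected charge over distributions on prefixes with expected size $m'$ is a linear program with two equality constraints. A basic optimal solution uses at most two prefixes. We thus obtain prefixes $P\subseteq Q$ and $\lambda\in[0,1]$ with
\[
|P|+\lambda|Q\setminus P|=m'\qquad\text{and}\qquad c(P)+\lambda\,c(Q\setminus P)\le\sum_{v\in L}c_vx_v.
\]

We add two batches of tokens. For the first, use the pair $(\emptyset,P)$, for which $b_v=\ell'_v$, and place $b_g$ tokens on every $g\in G(\emptyset,P)$. By Claim~\ref{clm:prefix}, this uses at most $c(P)$ tokens. Each $v\in P$ has at least $\ell'_v$ of them within distance $8p$.

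For the second batch, use the pair $(P,Q)$. Sort $G(P,Q)$ by nondecreasing $b_g/|\child(g)|$. Take the shortest initial segment whose child sets contain at least $\lambda|Q\setminus P|$ clients in total, and place $b_g$ tokens on each $g$ taken. If any representative is taken, those before the last one cover less than a $\lambda$ fraction of $Q\setminus P$ and have the smallest ratios. By Claim~\ref{clm:prefix}, they receive at most $\lambda\,c(Q\setminus P)$ tokens. The last one receives at most $\lmax$. This proves the bound on the number of tokens.

Let $Y$ consist of $P$ and $m'-|P|$ clients from the child sets taken. Each of the latter clients $v$ has at least $a_v$ tokens of the first batch within distance $4p+8p$, and at least $b_v$ tokens of the second batch within distance $8p$. So every $v\in Y$ has at least $\ell'_v$ new tokens in $B(v,12p)$. With the base tokens in $B(v,5p)$, it has at least $\ell_v$.
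\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
If the given point violates~\eqref{MCut}, we return this inequality. It is valid by Lemma~\ref{lem:budget}, and its coefficients are integers between $0$ and $k$. Otherwise,
\[
(1-2\eps)k_0+(1-\eps)\sum_{v\in L}c_vx_v\le k.
\]
After applying Lemma~\ref{lem:light}, we then have at most $k/(1-2\eps)+\lmax\le(1+4\eps)k+\lmax$ tokens in all.

Set $\bar r_v:=3r_v$ for $v\in H'$ and $\bar r_v:=12p$ for $v\in Y$. Each ball $B(v,\bar r_v)$ holds at least $\ell_v$ tokens, and $\bar r_v\ge d_{\ell_v}(v,F)$ by~\eqref{M4}. Apply Lemma~\ref{lem:pack} to $H'\cup Y$ with these radii, obtaining $S$ and a set $\bar I$ of clients with disjoint balls. Then $|S|\le\sum_{u\in\bar I}\ell_u$, which is at most the number of tokens.

The set $H'\cup Y$ has at least $m$ clients. By~\eqref{eq:radii} and~\eqref{eq:mass}, their total cost is at most
\[
9\sum_{v\in H'}r_v+36\,p\,m'\le\frac{9\beta}{\eps}+\frac{36(1+\eps)\beta}{\eps^2}\le\frac{48\beta}{\eps^2}.
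\]
The theorem follows by round-or-cut.
\end{proof}

\section{Conclusion}

Fault-tolerant Facility Location remains approximable within a constant when outliers are allowed, whatever the requirements are. The same holds for uniformly fault-tolerant $k$-Median. We have not tried to optimize the constants.

Two questions remain. First, does non-uniform \fkmo\ have a constant-factor approximation that opens only $k$ facilities? Theorem~\ref{thm:median} exceeds $k$ in two places, when it scales the fractional solution and when it pays for the last group of clients. Second, can Theorem~\ref{thm:main} be extended so that each client has its own weight vector, as in~\cite{HHLLS}? Lemma~\ref{lem:heavy} extends unchanged, but Theorem~\ref{thm:stars} uses the fact that the weights are common and nonincreasing.

\begin{thebibliography}{99}\small
\bibitem{BBFNS} A. Bar-Noy, R. Bar-Yehuda, A. Freund, J. Naor, and B. Schieber. A unified approach to approximating resource allocation and scheduling. \emph{J. ACM}, 2001.
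\bibitem{BFRS} J. Byrka, K. Fleszar, B. Rybicki, and J. Spoerhase. Bi-factor approximation algorithms for hard capacitated $k$-median problems. \emph{SODA}, 2015.
\bibitem{BSS} J. Byrka, A. Srinivasan, and C. Swamy. Fault-tolerant facility location: a randomized dependent LP-rounding algorithm. \emph{IPCO}, 2010.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung, and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{CCS} D. Chakrabarty, L. Cote, and A. Sarkar. Fault-tolerant $k$-supplier with outliers. \emph{STACS}, 2024.
\bibitem{CGK} D. Chakrabarty, P. Goyal, and R. Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Trans. Algorithms}, 2020.
\bibitem{CN} D. Chakrabarty and M. Negahbani. Generalized center problems with outliers. \emph{ACM Trans. Algorithms}, 2019.
\bibitem{CKMN} M. Charikar, S. Khuller, D. Mount, and G. Narasimhan. Algorithms for facility location problems with outliers. \emph{SODA}, 2001.
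\bibitem{CQZ} C. Chekuri, K. Quanrud, and Z. Zhang. On approximating partial set cover and generalizations. arXiv:1907.04413, 2019.
\bibitem{Chen} K. Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. \emph{SODA}, 2008.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, Chapter 6. Springer, 1988.
\bibitem{GMM} S. Guha, A. Meyerson, and K. Munagala. A constant factor approximation algorithm for the fault-tolerant facility location problem. \emph{J. Algorithms}, 2003.
\bibitem{GMZ} A. Gupta, B. Moseley, and R. Zhou. Structural iterative rounding for generalized $k$-median problems. \emph{ICALP}, 2021.
\bibitem{HHLLS} M. Hajiaghayi, W. Hu, J. Li, S. Li, and B. Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. \emph{ACM Trans. Algorithms}, 2016.
\bibitem{HS} D. Hochbaum and D. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM}, 1986.
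\bibitem{IV18} T. Inamdar and K. Varadarajan. On partial covering for geometric set systems. \emph{SoCG}, 2018.
\bibitem{IV20} T. Inamdar and K. Varadarajan. Fault tolerant clustering with outliers. \emph{WAOA 2019}, Springer, 2020.
\bibitem{JMMSV} K. Jain, M. Mahdian, E. Markakis, A. Saberi, and V. Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. \emph{J. ACM}, 2003.
\bibitem{JV} K. Jain and V. Vazirani. An approximation algorithm for the fault tolerant metric facility location problem. \emph{Algorithmica}, 2004.
\bibitem{KLS} R. Krishnaswamy, S. Li, and S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. \emph{STOC}, 2018.
\bibitem{KR} N. Kumar and B. Raichel. Fault tolerant clustering revisited. \emph{CCCG}, 2013.
\bibitem{LV} J.-H. Lin and J. Vitter. Approximation algorithms for geometric median problems. \emph{Inform. Process. Lett.}, 1992.
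\bibitem{Luo} H. Luo. Exact-quota facility location: a transfer framework and three approximation guarantees. arXiv:2611.18262, 2026.
\bibitem{SS} C. Swamy and D. Shmoys. Fault-tolerant facility location. \emph{ACM Trans. Algorithms}, 2008.
\end{thebibliography}

\appendix
\section{Proofs of Lemmas~\ref{lem:bundle} and~\ref{lem:pack}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
Give each facility $i$ mass $y_i$, and process the triples by nondecreasing $r$. While $B(v,3r)$ has fewer than $h$ open facilities, perform the following step. Open the cheapest facility $i\in B(v,r)$ that has positive remaining mass. Then remove one unit of mass from $B(v,r)$, including all the remaining mass of $i$. An opened facility has no mass left, so different steps open different facilities.

We check that the step is always possible. Any earlier step that took mass from $B(v,r)$ worked in a ball of radius at most $r$ that meets $B(v,r)$. It therefore opened a facility in $B(v,3r)$. There are at most $h-1$ such steps, so at least one unit of mass remains in $B(v,r)$.

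Price the mass on each facility $j$ at $f_j$ per unit. In each step, the opened facility costs no more than the removed mass. Summing over the steps gives $f(S)\le\sum_if_iy_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Process $V$ by nondecreasing $r_v$. Each client opens facilities only in its own ball. Say that $u$ \emph{feeds} $v$ if $u$ comes no later than $v$ and $B(u,r_u)$ meets $B(v,r_v)$. In particular, each client feeds itself.

When we reach $v$, let $q$ be the number of facilities opened so far by clients that feed $v$. These include every open facility of $B(v,r_v)$. If $q<\ell_v$, we call $v$ \emph{active} and let it open $\ell_v-q$ new facilities in $B(v,r_v)$. There are enough of them because $r_v\ge d_{\ell_v}(v,F)$. Let $S$ be the final set of open facilities.

Let $Q_v$ be the set of facilities opened by clients that feed $v$. Then $Q_v\subseteq B(v,3r_v)$ and $|Q_v|\ge\ell_v$, with equality if $v$ is active. This proves the first property.

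Now scan the active clients in reverse order, and add a client to $I$ if its ball is disjoint from the balls of those already added. This gives the second property. Every active client feeds some member of $I$, so $S=\bigcup_{u\in I}Q_u$. Assign each facility of $S$ to one $u\in I$ whose set $Q_u$ contains it. The resulting sets $S_u\subseteq Q_u$ have the third property.
\end{proof}

\end{document}
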